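\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\n}{\mathbf n}
\newcommand{\Hn}{H^2_{\n}}
\newcommand{\Xn}{\mathbf H^1_{\n}}
\newcommand{\sH}{\mathsf H}
\newcommand{\sT}{\mathsf T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\fa}{\mathfrak a}
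\newcommand{\fb}{\mathfrak b}
\newcommand{\ff}{\mathfrak f}
\newcommand{\io}{\int_\Omega}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[Multicomponent flows with degenerate mobility and singular diffusion]
{Well-posedness and convergence to equilibrium for multicomponent
Navier--Stokes/Cahn--Hilliard flows with degenerate mobility and singular diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an incompressible blend of any number of polymers with the
Flory--Huggins--de Gennes free energy, coupled with the Navier--Stokes equations.
The gradient coefficients blow up, and the mobility matrix degenerates, wherever a
component is absent. Arbitrary segment lengths and arbitrary Maxwell--Stefan friction
coefficients are allowed. In smooth bounded domains of dimension two or three, we construct
global weak solutions for all data of finite energy and show that each of them converges to
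a single, strictly positive equilibrium. In two dimensions, weak solutions are unique, depend
continuously on the data, regularize instantaneously and eventually separate from the pure
phases. In three dimensions, uniqueness and regularization hold under a Serrin-type condition.
The data may be large and may vanish on open sets. The main tool is a strong monotonicity
property of the system in the variables $c_i^{\gamma/2}$, with $\gamma$ slightly larger than one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

We study the system
\begin{align}
&\partial_t c_i+v\cdot\nabla c_i=\dv\Big(\sum_{j=1}^N M_{ij}(c)\nabla\mu_j\Big),
\qquad i=1,\dots,N,\label{A1}\\
&\mu_i=-\kappa_i\frac{\Delta w_i}{w_i}+\theta_i(1+\ln c_i)+\partial_iW(c),
\qquad w_i=\sqrt{c_i},\label{A2}\\
&\partial_tv+(v\cdot\nabla)v-\nu\Delta v+\nabla\pi=-\dv\mathbb K,\qquad \dv v=0,\qquad
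\mathbb K=2\sum_{i=1}^N\kappa_i\nabla w_i\otimes\nabla w_i,\label{A3}
\end{align}
in $\Omega\times(0,\infty)$, where $\Omega\subset\R^d$, $d\in\{2,3\}$, is bounded, connected
and smooth. The unknowns are the velocity $v$, the pressure $\pi$ and the volume fractions
$c=(c_1,\dots,c_N)$, $N\ge2$, which take values in the simplex
\[
\Sigma=\Big\{c\in[0,1]^N:\ \sum_i c_i=1\Big\}.
\]
The constants satisfy $\kappa_i>0$, $\theta_i\ge0$, $\nu>0$, and $W$ is smooth near $\Sigma$.
The $\mu_i$ are the variational derivatives of the Flory--Huggins--de Gennes energy
\[
E(c)=\io\Big(\sum_i\big(\kappa_i|\nabla w_i|^2+\theta_ic_i\ln c_i\big)+W(c)\Big)\dd x .
\]

The mobility matrix has the form
\begin{equation}\label{mob}
M_{ij}=w_i\,\cM_{ij}\,w_j,\qquad \cM_{ij}(c)=A_i(c)\delta_{ij}+B_{ij}(c)w_iw_j ,
\end{equation}
where $A_i>0$ and $B_{ij}=B_{ji}$ are smooth on $\Sigma$. We assume that, for some $\lambda_0>0$,
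\begin{equation}\label{mob2}
\cM w=0,\qquad y\cdot\cM y\ge\lambda_0|y|^2\quad\text{for all }y\perp w .
\end{equation}
Thus the $i$-th row of $M$ vanishes where $c_i=0$, which is also where $\mu_i$ is singular.

With $\n$ the outer normal, the boundary and initial conditions are
\begin{equation}\label{bc}
\partial_\n c_i=0,\quad \sum_jM_{ij}\partial_\n\mu_j=0,\quad v=0\ \text{ on }\partial\Omega,
\qquad (c,v)|_{t=0}=(c^0,v^0).
\end{equation}
Smooth solutions obey two laws.
\begin{enumerate}
\item[i)] \emph{Conservation of mass}: each mean value $\overline{c_i}$ is constant in time.
\item[ii)] \emph{Dissipation of energy}: $\cE=E(c)+\frac12\io|v|^2$ satisfies
\[
\frac{\mathrm d\cE}{\mathrm dt}+\io\Big(\sum_{i,j}M_{ij}\nabla\mu_i\cdot\nabla\mu_j+\nu|\nabla v|^2\Big)=0 .
\]
\end{enumerate}

De Gennes \cite{dG} proposed the binary version of \eqref{A1}--\eqref{A2} for polymer melts.
Take $N=2$, $c_{1,2}=(1\pm u)/2$, $\kappa_i=4$, $\theta_i=\theta$, $W=-\frac{\theta_0}2u^2$,
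$M_{ij}=c_i\delta_{ij}-c_ic_j$, and omit the flow. One obtains the Cahn--Hilliard equation with
mobility $1-u^2$ and gradient coefficient $2/(1-u^2)$ that Conti, Giorgini and Ricchi study in
\cite{CGR}.

Assumptions \eqref{mob}--\eqref{mob2} also cover the Maxwell--Stefan law with any friction
coefficients $k_{ij}=k_{ji}>0$. In that case $\cM=(\mathcal F+w\otimes w)^{-1}-w\otimes w$, where
$\mathcal F_{ij}=\ell_i\delta_{ij}-k_{ij}w_iw_j$ and $\ell_i=\sum_jk_{ij}c_j$. The Woodbury formula
gives \eqref{mob} with $A_i=1/\ell_i$, and \eqref{mob2} follows from
$y\cdot\mathcal Fy=\frac12\sum k_{ij}(w_jy_i-w_iy_j)^2$.

\subsection{Literature review}
For positive mobilities and bounded gradient coefficients much is known. Weak solutions of the
binary Cahn--Hilliard equation are unique in two dimensions even if the mobility is not constant
\cite{CGGG}. With constant mobility the same is true of the coupling with the Navier--Stokes
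equations \cite{GMT}. Grasselli and Poiatti \cite{GP} proved convergence to a single equilibrium
in three dimensions without using any regularization. For the singular de Gennes coefficient
and constant mobility, Schimperna and Paw\l ow \cite{SP} obtained existence, regularity and a
uniqueness result.

For degenerate mobilities the theory is mostly about existence. The basic results are due to
Elliott and Garcke, for two \cite{EG} and for several \cite{EG2} components. Abels, Depner and
Garcke \cite{ADG} added hydrodynamics. Huo, J\"ungel and Tzavaras \cite{HJT} proved existence and
weak--strong uniqueness for Maxwell--Stefan mobilities and constant gradient coefficients.

The two singular features were combined by Canc\`es and Matthes \cite{CM} in a nonlocal binary
model, and in \cite{CGR} in the local one. The latter paper constructs weak solutions in three
dimensions, with an $L^4(0,T;H^2)$ bound on convex domains. It lists uniqueness, regularity and
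long-time behaviour as open, and it proposes the multicomponent and Navier--Stokes versions as
further problems.

Near its zero set, a single component of \eqref{A1}--\eqref{A2} is governed by the
Derrida--Lebowitz--Speer--Spohn (DLSS) equation $\partial_tw=-\Delta^2w+(\Delta w)^2/w$. Its entropy
estimates go back to \cite{GST,JM}. Fischer \cite{F} proved uniqueness for this scalar equation
from the monotonicity of its operator in $L^2$. Matthes, Savar\'e and Schlichting \cite{MSS}
recently showed that the operator has a unique maximal monotone extension. This monotonicity is
the starting point of Section \ref{s:uniq}.

We know of no published uniqueness theorem for general finite-energy weak solutions of a local
multicomponent Cahn--Hilliard system, or of a local Navier--Stokes/Cahn--Hilliard system, with
degenerate mobility.

\subsection{The main results}
The function spaces are introduced in Section \ref{s:set}. Put
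\[
\beta_{ij}=A_i\delta_{ij}+c_iB_{ij},\qquad\text{so that}\qquad M_{ij}=\beta_{ij}c_j=\beta_{ji}c_i .
\]
If $w\in(\Hn)^N$, the expression $c_j\nabla\mu_j$ makes sense as the following functional on
vector fields $X\in\Xn$:
\[
\langle F_j,X\rangle=\io\Big(\kappa_j\Delta w_j\,(w_j\dv X+2\nabla w_j\cdot X)
+\big(\theta_j\nabla c_j+c_j\nabla\partial_jW(c)\big)\cdot X\Big).
\]

\begin{definition}\label{def}
A pair $(c,v)$ is a \emph{weak solution} of \eqref{A1}--\eqref{A3}, \eqref{bc} if it takes the
initial values and has the following properties.
\begin{itemize}
\item[(i)] \textbf{Regularity.} The function $c\in C([0,\infty);L^2)$ has values in $\Sigma$,
\[
w\in L^\infty(0,\infty;H^1)\cap L^2_{\rm loc}([0,\infty);\Hn),\qquad
v\in L^\infty(0,\infty;\mathbf L^2_\sigma)\cap L^2(0,\infty;\mathbf V),
\]
and $v$ is weakly continuous in $\mathbf L^2_\sigma$.
\item[(ii)] \textbf{Equations.} There are vector fields $Z_1,\dots,Z_N\in L^2(\Omega\times(0,\infty))$
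such that the fluxes $J_i=w_i(\cM^{1/2}Z)_i$ satisfy, for a.e.\ $t$,
\begin{equation}\label{flux}
\io J_i\cdot X=\sum_j\langle F_j,\beta_{ij}(c)X\rangle\qquad\forall\,X\in\Xn .
\end{equation}
For all $\varphi\in H^1$ and $\psi\in\mathbf V$, in the sense of distributions in time,
\[
\frac{\mathrm d}{\mathrm dt}\io c_i\varphi=\io(c_iv-J_i)\cdot\nabla\varphi,\qquad
\frac{\mathrm d}{\mathrm dt}\io v\cdot\psi=\io(v\otimes v+\mathbb K-\nu\nabla v):\nabla\psi .
\]
\item[(iii)] \textbf{Energy inequality.} With $\cD=\|Z\|^2+\nu\|\nabla v\|^2$, one has
$\cE(t)+\int_s^t\cD\le\cE(s)$ for $s=0$ and a.e.\ $s>0$, and all $t\ge s$.
\end{itemize}
\end{definition}

We always assume that the data have finite energy and that all components are present:
\begin{equation}\label{data}
c^0:\Omega\to\Sigma,\qquad \sqrt{c^0_i}\in H^1,\qquad \overline{c^0_i}>0,\qquad v^0\in\mathbf L^2_\sigma .
\end{equation}

\begin{theorem}[Existence]\label{T1}
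Let $d\in\{2,3\}$. For all data \eqref{data} there is a weak solution. Every weak solution
satisfies $\sqrt{c_i}\in L^4(0,T;H^2)$ for all $T>0$.
\end{theorem}

\begin{theorem}[Uniqueness and regularity]\label{T2}
There is $\gamma\in(1,\frac98]$, depending only on $\Omega$, $M$ and the $\kappa_i$, with the
following property. Set $U_i=c_i^{\gamma/2}$ and $q=\frac8{4-d}$. Consider weak solutions such that
\begin{equation}\label{serrin}
w\in L^q(0,T;H^2),\qquad v\in L^q(0,T;L^4).
\end{equation}
If $d=2$, every weak solution satisfies \eqref{serrin} for every $T$.
\begin{itemize}
\item[(a)] Any two such solutions satisfy
\begin{multline*}
\sup_{[0,T]}\big(\|U-\tilde U\|^2+\|v-\tilde v\|^2\big)
+\int_0^T\big(\|U-\tilde U\|_{H^2}^2+\|v-\tilde v\|_{H^1}^2\big)\\
\le C\big(\|U(0)-\tilde U(0)\|^2+\|v^0-\tilde v^0\|^2\big).
\end{multline*}
Here $C$ depends on the solutions only through their norms in \eqref{serrin}. In particular,
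the weak solution is unique if $d=2$.
\item[(b)] Every such solution satisfies, for $0<t_0<t_1<T$,
\[
\partial_tU\in L^\infty(t_0,t_1;L^2)\cap L^2(t_0,t_1;H^2),\qquad
\partial_tv\in L^\infty(t_0,t_1;L^2)\cap L^2(t_0,t_1;H^1).
\]
If $d=2$, then also $\sup_{t\ge1}\big(\|U(t)\|_{H^2}+\|v(t)\|_{H^1}\big)<\infty$.
\end{itemize}
\end{theorem}

An \emph{equilibrium} is a map $c^*\in\Hn(\Omega;\Sigma)$ whose components are strictly positive
on $\overline\Omega$ and for which all the differences $\mu_i-\mu_j$ are constant.

\begin{theorem}[Long-time behaviour]\label{T3}
Let $d\in\{2,3\}$ and let $W$ be real analytic near $\Sigma$. For every weak solution with data
\eqref{data} there is an equilibrium $c^*$ such that
\[
\sum_i\big\|\sqrt{c_i(t)}-\sqrt{c_i^*}\big\|_{H^1}+\|v(t)\|\to0\qquad\text{as }t\to\infty .
\]
If $d=2$, then $c(t)\to c^*$ uniformly. In particular, there are $\delta,t^*>0$ such that
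$c_i\ge\delta$ on $\overline\Omega\times[t^*,\infty)$ for all $i$.
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item The three theorems hold for the pure Cahn--Hilliard system \eqref{A1}--\eqref{A2} as well:
delete $v$ and \eqref{A3} from the statements and the proofs. For the equation of \cite{CGR},
Theorem \ref{T1} gives $\arcsin u\in L^4(0,T;H^2)$ without convexity of $\Omega$.
\item We do not prove uniqueness in three dimensions without \eqref{serrin}. We also do not prove
that the components are positive at every positive time. Theorem \ref{T2} holds whether or not
they vanish.
\end{itemize}
\end{remark}

\subsection{Key ideas}
\begin{itemize}
\item[1.] In the variable $w=\sqrt c$, the linearized DLSS operator has the quadratic form
$\io(\Delta\zeta-\zeta\Delta w/w)^2$. This form is nonnegative, but it vanishes at $\zeta=w$ and does
not control $\|\zeta\|_{H^2}$ uniformly in $w$. It therefore cannot absorb the coupling with other
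components or with a flow.
\item[2.] We use $U=w^{1+\sigma/2}$ instead. To first order in $\sigma$, the form gains a second
square, $\sigma\io|D^2\zeta-\nabla\zeta\otimes\nabla\ln w|^2$. For $d\le3$ the two squares together
control $D^2\zeta$ and all the singular terms that occur, with constants independent of $w$
(Lemma \ref{L:hardy}). The volume constraint compensates for the kernel of $\cM$. As a result the
whole system is strongly monotone in $H^2$, up to terms that are of lower order in the class
\eqref{serrin} (Proposition \ref{P:mono}).
\item[3.] To write an equation for $U$ one needs second derivatives of $c_i^{1/4}$. In \cite{F}
this is part of the uniqueness class. Here it is shown to hold for every weak solution
(Proposition \ref{P:reg}).
\item[4.] For existence we penalize the volume constraint and take the chemical potentials as
unknowns, in the spirit of the entropy variables of \cite{J}. The $H^2$ bound comes from testing
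\eqref{A2} with $-\Delta c_i$, as in \cite{CGR}.
\item[5.] For convergence we follow \cite{GP} and use the \L ojasiewicz--Simon inequality only at
times of small dissipation. At those times a Harnack inequality gives separation from the pure
phases, despite the degenerate mobility.
\end{itemize}

\section{Functional setting}\label{s:set}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the product of $L^2(\Omega)$. The space
$\Hn$ consists of the $f\in H^2$ with $\partial_\n f=0$, and $\Xn$ of the vector fields $X\in H^1$
with $X\cdot\n=0$. The closures of the solenoidal test fields in $L^2$ and $H^1$ are
$\mathbf L^2_\sigma$ and $\mathbf V$. We use the standard inequalities
\begin{equation}\label{GN}
\|\nabla f\|_{L^4}^2\le C\|f\|_{L^\infty}\|f\|_{H^2},\qquad
\|f\|_{L^\infty}\le C\|f\|^{1-\frac d4}\|f\|_{H^2}^{\frac d4},\qquad
\|f\|_{L^1(\partial\Omega)}\le C\|f\|_{W^{1,1}} .
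\end{equation}
Integrating by parts twice and differentiating the Neumann condition along the boundary gives
\begin{equation}\label{reilly}
\Big|\io\big(\Delta f\,\dv X-D^2f:\nabla X\big)\Big|\le C\int_{\partial\Omega}|\nabla f||X|,
\qquad f\in\Hn,\ X\in\Xn .
\end{equation}

We extend $W$ to a function in $C_c^\infty(\R^N)$. We extend $A_i$ and $B_{ij}$ to
$[0,\infty)^N\setminus\{0\}$ as homogeneous functions of degree $0$ and $-1$. Then $\cM$ and $\beta$
have degree $0$, and \eqref{mob2} remains true.

Let $0\le w\in\Hn$ be a scalar function and $c=w^2$. On $\{w>0\}$ we set
\[
S=\ln w,\qquad p=\nabla S,\qquad \sH=D^2S,\qquad m=\frac{\Delta w}w=\Delta S+|p|^2,\qquad
h=|\sH|+|p|^2 .
\]
On $\{w=0\}$, where $\nabla w$ and $D^2w$ vanish a.e., we set $p,\sH,m,h$ equal to zero. An index
$i$ refers to $w=w_i$. Uniformly in $a\in[1,2]$,
\begin{equation}\label{equiv}
C^{-1}w^ah\le|D^2w^a|+|\nabla w^a|^2/w^a\le Cw^ah .
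\end{equation}
The next lemma is a weighted form of estimates from \cite{LV,GST,JM}.

\begin{lemma}\label{L:ent}
Let $0\le w\in\Hn$. Then $\|wh\|\le C\|w\|_{H^2}$, so that $w^a\in\Hn$ for $a\in[1,2]$.
Moreover, let $\chi=1$ or $\chi=(c+\ve)^{-1/2}$ with $\ve>0$, and let $A\in W^{1,4}$ be bounded
between two positive constants. Then, with $\lambda_1>0$ and $C$ depending only on these
constants and on $\Omega$,
\begin{equation}\label{ent}
\io A\,m\dv(\chi\nabla c)\ge\lambda_1\io\chi c\,h^2-C\io\chi c\,(1+|\nabla A|^4).
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $w>0$. Put $\omega=\chi c$ and $b=c\chi'/\chi\in[-\frac12,0]$. Then
$\chi\nabla c=2\omega p$ and $\nabla\omega=2(1+b)\omega p$. Apply \eqref{reilly} with $f=S$ and
$X=A\omega p$, use $\io|p|^2\dv X=-2\io\sH p\cdot X$, and add $\frac13\io\dv(|p|^2X)=0$.
This shows that half the left-hand side of \eqref{ent} equals
\[
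\io A\omega\Big(|\sH|^2+\sH:\mathsf Q+\tfrac23(1+b)|p|^4\Big),\qquad
\mathsf Q=(2b+\tfrac23)\,p\otimes p+\tfrac13|p|^2I,
\]
up to an error of size $C\io\omega|\nabla A|h^{3/2}+C\int_{\partial\Omega}\omega|p|^2$. For $d\le3$,
\[
\tfrac23(1+b)|p|^4-\tfrac14|\mathsf Q|^2\ge
\big(\tfrac23(1+b)-\tfrac14(2b+1)^2-\tfrac1{18}\big)|p|^4\ge\tfrac5{18}|p|^4 .
\]
Hence the bracket is bounded below by a positive multiple of $h^2$. By \eqref{GN}, the boundary
term is at most $C\io\omega(h+h^{3/2})$. Young's inequality gives \eqref{ent}.

For $A=\chi=1$ we have $|m\Delta c|\le C|D^2w|\,wh$, so \eqref{ent} implies $\|wh\|\le C\|w\|_{H^2}$.
For general $w$, apply these results to $w+\delta$ and let $\delta\to0$, first by Fatou's lemma
and then by dominated convergence.
\end{proof}

The following fact is a consequence of the weak Harnack inequality \cite{Tr}, since $2>d/2$. At
boundary points one first flattens $\partial\Omega$ and reflects evenly.

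\begin{lemma}\label{L:harnack}
Let $\mathcal O$ be connected and relatively open in $\overline\Omega$. Let $z\ge0$ be of class $H^2$
in $\mathcal O$, with $\partial_\n z=0$ on $\mathcal O\cap\partial\Omega$ and $\Delta z\le Vz$ for some
$V\in L^2$. Then $z\equiv0$ or $z>0$ in $\mathcal O$.
\end{lemma}

\section{Approximation scheme}\label{s:app}

Fix $k\in\mathbb N$. Let $X_k$ be the span of the first $k$ eigenfunctions of the Neumann
Laplacian, and $\mathbf V_k$ that of the first $k$ Stokes eigenfunctions. In this section $c$ has
nonnegative components but need not lie in $\Sigma$. Put $\varrho=\sum_ic_i-1$,
$\theta_i^k=\theta_i+1/k$ and $\Lambda=\|D^2W\|_{L^\infty}+2$. Let $E_k$ be the energy $E$ with
$\theta_i^k$ in place of $\theta_i$, plus the penalty $\frac{k^2}2\|\varrho\|^2$. Set
$\cE_k=E_k+\frac12\|v\|^2$.

\subsection{One time step}
Let $(c^-,v^-)$ be given, with $\sqrt{c_i^-}\in H^1\cap L^\infty$ and
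$\overline{c^-_i}=\overline{c^0_i}$. The functional
\[
\mathcal I(c)=E_k(c)+\io\Big(\nabla W(c^-)\cdot c-W(c)+\frac\Lambda2|c-c^-|^2\Big)
\]
is bounded below, coercive and uniformly convex in $c$. Hence, for $\mu\in X_k^N$, the functional
$\mathcal I(c)-\io\mu\cdot c$ has a unique minimizer $c=c[\mu]$, and $\mu\mapsto c[\mu]$ is Lipschitz
into $L^2$. No component of $c[\mu]$ is identically zero, because $s\ln s$ has slope $-\infty$ at $0$.

As a function of $w$ the functional is even in each $w_i$, so $w$ is an unconstrained minimizer
in $H^1$. Its Euler--Lagrange equations are semilinear Neumann problems with cubic growth.
Therefore $w_i\in\Hn$ and $\Delta w_i\le C_kw_i$, and $w_i>0$ on $\overline\Omega$ by
Lemma \ref{L:harnack}. The equations read
\begin{equation}\label{muk}
\mu_i=-\kappa_im_i+\theta_i^k(1+\ln c_i)+k^2\varrho+f_i,\qquad
f_i=\Lambda(c_i-c_i^-)+\partial_iW(c^-).
\end{equation}

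We look for $(\mu,v)\in X_k^N\times\mathbf V_k$ such that, with $c=c[\mu]$ and for all
$\varphi\in X_k$, $\psi\in\mathbf V_k$,
\begin{align}
&k\io(c_i-c_i^-)\varphi+\io\Big(\sum_jM_{ij}(c)\nabla\mu_j+\frac1k\nabla\mu_i-c_iv\Big)\cdot\nabla\varphi=0,
\label{S1}\\
&k\io(v-v^-)\cdot\psi+\io\Big((v\cdot\nabla)v\cdot\psi+\nu\nabla v:\nabla\psi
+\sum_ic_i\nabla\mu_i\cdot\psi\Big)=0.\label{S2}
\end{align}
With $\varphi=\mu_i$ and $\psi=v$, the left-hand sides add up to
\begin{equation}\label{tested}
k\io\mu\cdot(c-c^-)+k\io(v-v^-)\cdot v+\cD_k,\qquad
\cD_k=\|Z\|^2+\frac1k\|\nabla\mu\|^2+\nu\|\nabla v\|^2,
\end{equation}
where $Z=\cM^{1/2}(w_j\nabla\mu_j)_j$. Compare $c$ with the constant state
$\hat c_i=\overline{c^0_i}\,(1+\operatorname{sign}\overline{\mu_i})$. Minimality gives
\[
\io\mu\cdot(c-c^-)\ge\io\mu\cdot(\hat c-c^-)-\mathcal I(\hat c)+\inf\mathcal I
\ge|\Omega|\sum_i\overline{c^0_i}\,|\overline{\mu_i}|-C_k(1+\|\nabla\mu\|).
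\]
So \eqref{tested} is positive on large spheres, and Brouwer's theorem provides a solution of
\eqref{S1}--\eqref{S2}. The choice $\varphi=1$ shows that the masses are preserved. Comparing $c$
with $c^-$, and using that \eqref{tested} vanishes, we get
\begin{equation}\label{enk}
\cE_k(c,v)+\|c-c^-\|^2+\frac1k\cD_k\le\cE_k(c^-,v^-).
\end{equation}

\subsection{Uniform estimates}
We iterate this step from $(c^0,v^0)$, with time step $1/k$. Since $\cE_k(c^0,v^0)\le\cE(0)$,
inequality \eqref{enk} bounds $w$ in $H^1$, $v$ in $L^2$ and $f_i$ in $L^3$, uniformly in $k$ and in
the step.

Multiply \eqref{muk} by $-\Delta c_i$, integrate and sum over $i$. The logarithmic term is
nonnegative, and $\|\Delta c\|_{L^{3/2}}\le C\|w\|_{H^2}$. By Lemma \ref{L:ent}, for some $\lambda>0$,
\[
\lambda\|w\|_{H^2}^2+k^2\|\nabla\varrho\|^2\le C+2\sum_i\io w_i\nabla\mu_i\cdot\nabla w_i .
\]
Write $w_i\nabla\mu_i=Y_i+w_i\Xi$, where $\Xi=\sum c_j\nabla\mu_j/\sum c_j$. Then
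$|\Xi|\le|\nabla\mu|$, and $|Y|\le C|Z|$ by \eqref{mob2}. The last term is therefore at most
$C\|Z\|+\|\nabla\mu\|\|\nabla\varrho\|$, and we obtain
\begin{equation}\label{H2k}
\|w\|_{H^2}^2\le C(1+\cD_k).
\end{equation}

Next, $\varrho$ has mean zero. Let $X\in\Xn$ be the gradient field with $\dv X=\varrho$, so that
$\|X\|_{H^1}\le C\|\varrho\|$. Multiply \eqref{muk} by $\dv(c_iX)$, integrate and sum. As
$\varrho\ge-1$, the penalty contributes
$k^2\io\varrho^2(1+\varrho/2)\ge\frac{k^2}2\|\varrho\|^2$. By H\"older's and Sobolev's inequalities,
all other terms are at most $C(1+\|w\|_{H^2}^2+\|\nabla\mu\|)\|X\|_{H^1}$. Hence
\begin{equation}\label{pen}
k^2\|\varrho\|\le C\big(1+\cD_k+\sqrt{k\cD_k}\big).
\end{equation}

\section{Existence of weak solutions: proof of Theorem \ref{T1}}

\subsection{Convergences}
Let $c_k,w_k,v_k,\dots$ be the piecewise constant interpolants. All limits below are taken along
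a subsequence and locally in time. By \eqref{enk}, $\int_0^\infty\cD_k\le C$ and
$\int_0^\infty\|c_k-c_k^-\|^2\le C/k$. By \eqref{H2k}, $w_k$ is bounded in $L^2(H^2)$, and therefore
$c_k$ is bounded in $L^2(H^1)$. From \eqref{muk} we find, for a fixed Stokes eigenfunction $\psi$,
\begin{equation}\label{force}
\io\sum_ic_{k,i}\nabla\mu_{k,i}\cdot\psi
=-\io\mathbb K_k:\nabla\psi+O\big(\|c_k-c_k^-\|\,\|\nabla c_k\|\big).
\end{equation}
Thus, for fixed eigenfunctions $\varphi$ and $\psi$, equations \eqref{S1}--\eqref{S2} show that
$\io c_{k,i}\varphi$ and $\io v_k\cdot\psi$ change by at most $C(|t-s|+1/k)^{1/2}$ between times $s$
and $t$.

The sequence $c_k$ is bounded in $L^\infty(W^{1,3/2})$, and $W^{1,3/2}$ embeds compactly in $L^2$.
The Arzel\`a--Ascoli theorem and interpolation now give
\begin{gather*}
c_k\to c\ \text{ in }L^\infty(L^2),\qquad w_k\to w\ \text{ in }L^2(H^1),\qquad
w_k\rightharpoonup w\ \text{ in }L^2(H^2),\\
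v_k\to v\ \text{ in }L^2(L^2),\qquad v_k\rightharpoonup v\ \text{ in }L^2(\mathbf V),\qquad
Z_k\rightharpoonup Z\ \text{ in }L^2(L^2).
\end{gather*}
Also $w_k(t)\rightharpoonup w(t)$ in $H^1$ and $v_k(t)\rightharpoonup v(t)$ in $L^2$ for every $t$.
The limits have the continuity in time required by Definition \ref{def} and take the initial
values. By \eqref{pen}, $k\|\varrho_k(t)\|\to0$ for a.e.\ $t$. In particular $c$ has values in
$\Sigma$. We may assume that $c_k\to c$ a.e.

\subsection{Passage to the limit}
The matrices $\cM^{1/2}(c_k)$ are bounded and converge a.e. Hence the fluxes
$J_{k,i}=\sum_jM_{ij}\nabla\mu_{k,j}=w_{k,i}(\cM^{1/2}Z_k)_i$ converge weakly in $L^1$ to
$J_i=w_i(\cM^{1/2}Z)_i$. Together with $k^{-1}\nabla\mu_k\to0$ in $L^2$ and \eqref{force}, this gives
both evolution equations, first for eigenfunctions and then by density.

Let $X$ be smooth and tangential. The penalty in \eqref{muk} does not contribute to $J_{k,i}$,
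because $\sum_jM_{ij}=0$. Omitting the index $k$ on the right-hand side, we have
\[
\io J_{k,i}\cdot X=\sum_j\io\Big(\kappa_j\Delta w_j\big(w_j\dv(\beta_{ij}X)+2\beta_{ij}\nabla w_j\cdot X\big)
+\theta_j^k\beta_{ij}\nabla c_j\cdot X-f_j\dv(M_{ij}X)\Big).
\]
Here $w_j\nabla\beta_{ij}=2\sum_lw_jw_l\,\partial_l\beta_{ij}(c)\nabla w_l$. The coefficients in this
sum are bounded by homogeneity and converge a.e. So the factor of $\Delta w_j$ converges strongly
in $L^2(L^2)$. Also $f_j\to\partial_jW(c)$ strongly in $L^2(L^2)$, while $\nabla c_j$ and
$\dv(M_{ij}X)$ converge weakly there. We may thus pass to the limit after integrating against a
test function of time. This proves \eqref{flux}, by density.

For a.e.\ $s$ we have $\cE_k(s)\to\cE(s)$, since the penalty tends to zero. The energy inequality
follows from \eqref{enk} and lower semicontinuity. Therefore $(c,v)$ is a weak solution.

\subsection{Further estimates for every weak solution}
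The next result completes the proof of Theorem \ref{T1}.

\begin{proposition}\label{P:reg}
Every weak solution satisfies
\begin{gather}
\|w(t)\|_{H^2}^2\le C(1+\|Z(t)\|)\quad\text{for a.e.\ }t,\label{L4}\\
\int_0^T\!\!\io w_ih_i^2<\infty\quad\text{for all $i$ and $T$.}\label{quarter}
\end{gather}
The constant in \eqref{L4} depends on the solution only through $\cE(0)$.
\end{proposition}

\begin{proof}
In the interior of $\Sigma$, the matrix $(\beta_{ij}+c_i)$ equals
$\operatorname{diag}(w)(\cM+w\otimes w)\operatorname{diag}(w)^{-1}$. Its determinant is therefore
bounded away from zero, and its inverse $\alpha(c)$ is smooth on $\Sigma$. From $\beta c=0$ we get
$\alpha c=c$ and $(\alpha\beta)_{lj}=\delta_{lj}-c_l$. Given $X_1,\dots,X_N\in\Xn$, test the $i$-th
identity \eqref{flux} with $\sum_l\alpha_{li}X_l$ and sum over $i$. The result is
\begin{equation}\label{MS}
\sum_j\Big\langle F_j,X_j-\sum_lc_lX_l\Big\rangle=\sum_j\io w_j\hat Z_j\cdot X_j,\qquad
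\hat Z=(\cM+w\otimes w)^{-1}\cM^{1/2}Z .
\end{equation}

Take $X_j=\nabla c_j/(c_j+\delta)$. We have $|\nabla(c_jX_j)|\le Cc_jh_j$. By Lemma \ref{L:ent} and
dominated convergence, $\sum_lc_lX_l\to\sum_l\nabla c_l=0$ in $H^1$ as $\delta\to0$, and
\[
\sum_j\kappa_j\io m_j\Delta c_j\le C\|Z\|\|\nabla w\|+C\|\nabla w\|^2 .
\]
Now \eqref{L4} follows from \eqref{ent}.

To prove \eqref{quarter}, let $\chi(s)=(s+\ve)^{-1/2}$ and define $\Phi$ by
$\Phi''(s)=\chi(s)/(s+\delta)$, $\Phi(1)=\Phi'(1)=0$. Then $0\le\Phi\le2$ on $[0,1]$. Since
$\partial_tc_i\in L^2(0,T;(H^1)')$, we may test the equation for $c_i$ with $\Phi'(c_i)$. The
convective term vanishes. With $X=\nabla\Phi'(c_i)$ and $Y=c_iX$, identity \eqref{flux} gives
\[
\int_0^T\Big(\langle F_i,A_iX\rangle+\sum_j\langle F_j,B_{ij}Y\rangle\Big)\le2|\Omega| .
\]
Uniformly in $\delta$ and $\ve$ we have $|Y|\le2|\nabla w_i|$ and
$|\nabla Y|\le C\chi c_ih_i\le Cw_ih_i$. Hence the terms with $B_{ij}$ and the term with $W$ are
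bounded by $C(1+\|w\|_{H^2}^2)$. The term with $\theta_i$ in $\langle F_i,A_iX\rangle$ is
nonnegative. Letting $\delta\to0$ by dominated convergence, we arrive at
\[
\int_0^T\!\!\io A_im_i\dv(\chi\nabla c_i)\le C+C\int_0^T\!\!\io\chi c_i\,h_i^{3/2}|\nabla A_i| .
\]
Now $\chi c_i\le1$ and $\io|\nabla A_i|^4\le C\|w\|_{H^2}^2$. So \eqref{ent} and Young's inequality
bound $\int_0^T\!\io\chi c_ih_i^2$ independently of $\ve$. Let $\ve\to0$.
\end{proof}

\section{Uniqueness and regularity: proof of Theorem \ref{T2}}\label{s:uniq}

\subsection{A Hardy--Rellich inequality with arbitrary weight}

\begin{lemma}\label{L:hardy}
Let $d\le3$ and $S,\zeta\in\Hn$. Define $p,\sH,m,h$ from $S$ as in Section \ref{s:set}, and set
\[
R=\Delta\zeta-m\zeta,\qquad \sT=D^2\zeta-\nabla\zeta\otimes p,\qquad
\cN=|D^2\zeta|+|p||\nabla\zeta|+h|\zeta| .
\]
Then $\|\cN\|\le C(\|R\|+\|\sT\|+\|\zeta\|)$, where $C$ depends only on $\Omega$.
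\end{lemma}

\begin{proof}
Let $e=p/|p|$, or any unit vector where $p=0$. Put
\[
f_1=\zeta\,\sH e\cdot e,\qquad f_2=p\cdot\nabla\zeta,\qquad f_3=\zeta|p|^2 .
\]
Since $D^2\zeta$ is symmetric, $|\nabla\zeta\otimes p-p\otimes\nabla\zeta|\le2|\sT|$. Hence, up to
pointwise errors $O(|R|+|\sT|)$,
\begin{equation}\label{ptw}
|p|\nabla\zeta=f_2e,\qquad \Delta\zeta=D^2\zeta\,e\cdot e=f_2,\qquad \zeta\Delta S=f_2-f_3 .
\end{equation}
Let $\epsilon=(\|R\|+\|\sT\|)\|\cN\|+\int_{\partial\Omega}\zeta^2|p|^2$. We write $\sim$ for equality
up to $O(\epsilon)$.

The fields $\zeta|p|^2\nabla\zeta$, $\zeta f_2p$ and $\zeta^2|p|^2p$ are tangential on
$\partial\Omega$, so their divergences have integral zero. Expanding them and using \eqref{ptw},
we find in turn
\[
\io(f_2^2+f_2f_3+2f_1f_2)\sim0,\qquad \io(2f_2^2+f_1f_2)\sim0,\qquad
\io(3f_2f_3-f_3^2+2f_1f_3)\sim0 .
\]
With $a=\|f_3\|^2$ and $b=\|f_2\|^2$, this means
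\begin{equation}\label{three}
(f_1,f_2)\sim-2b,\qquad (f_2,f_3)\sim3b,\qquad 2(f_1,f_3)\sim a-9b .
\end{equation}
In particular $\|\zeta\Delta S\|^2\sim a-5b$. Next, \eqref{reilly} with $f=S$ and $X=\zeta^2p$ gives
\[
\|\zeta\sH\|^2\sim\|\zeta\Delta S\|^2+2(f_2,f_2-f_3)-2(f_1,f_2)\sim a-5b .
\]

As $d\le3$, we have $2|\sH|^2\ge2(\sH e\cdot e)^2+(\Delta S-\sH e\cdot e)^2$. Therefore
\[
2\|\zeta\sH\|^2\ge3\|f_1\|^2+\|\zeta\Delta S\|^2-2(f_1,\zeta\Delta S)\sim3\|f_1\|^2+2(a-5b).
\]
It follows that $\|f_1\|^2\le C\epsilon$. The first relation in \eqref{three} then gives
$b\le C\epsilon$, and the third gives $a\le C\epsilon$. Hence $\zeta\sH$, $|p||\nabla\zeta|$ and
$D^2\zeta=\sT+\nabla\zeta\otimes p$ obey the same bound, that is, $\|\cN\|^2\le C\epsilon$.

Finally, by \eqref{GN},
$\int_{\partial\Omega}\zeta^2|p|^2\le C\io(|\zeta|\cN+|\zeta|^{1/2}\cN^{3/2})$. We conclude by
Young's inequality.
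\end{proof}

\subsection{The equation for $U$}
Let $\gamma=1+\sigma/2$ with $0<\sigma\le\frac14$. Until $\sigma$ is fixed, constants do not depend
on it. Let $U\in(\Hn)^N$ satisfy $0\le U_i\le2$ and $\sum_iU_i\ge1$. We put $w_i=U_i^{1/\gamma}$ and
$c_i=w_i^2$. Then $c$ ranges in a fixed compact set on which $A_i$ and $B_{ij}$ are smooth, and
$c_i\le CU_i^{3/2}$. For $\zeta\in(\Hn)^N$ define
\begin{gather*}
\xi_i=U_i\nabla\zeta_i+(1-\tfrac2\gamma)\zeta_i\nabla U_i,\\
\cP_i=|\nabla\zeta_i|+|p_i||\zeta_i|,\qquad
\cN_i=|D^2\zeta_i|+|p_i||\nabla\zeta_i|+h_i|\zeta_i|,\qquad \cN=\sum_i\cN_i .
\end{gather*}
Where $U_i>0$ one has $\xi_i=c_i\nabla(U_i\zeta_i/c_i)$. We introduce the forms
\begin{align*}
\fa(U;\zeta)&=\sum_{i,j}\kappa_i\kappa_j\io m_j\dv(\beta_{ji}\xi_i),\\
\fb(U;\zeta)&=\sum_i\kappa_i\io\Big(2\theta_iA_ip_i
+\sum_j\big(\theta_jB_{ij}\nabla c_j+\beta_{ji}\nabla\partial_jW(c)\big)\Big)\cdot\xi_i,
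\end{align*}
and $\ff=\frac\gamma2(\fa+\fb)$.

Let $g\ge1$ be any function with $U_jh_j\le Cg$ for all $j$. Then
\begin{equation}\label{basic}
\begin{gathered}
|\xi_i|\le CU_i\cP_i,\qquad |\nabla\xi_i|\le CU_i\cN_i,\\
U_j^{1/2}|p_j|+|\nabla c|\le Cg^{1/2},\qquad |\nabla(c_jB_{ij})|\le Cg^{1/2}U_j .
\end{gathered}
\end{equation}
So the integrands of $\fa$ and $\fb$ are bounded by
\begin{equation}\label{integrand}
C\sum_i(h_i+g)U_i\big(\cN_i+g^{1/2}\cP_i\big).
\end{equation}
With the choice $g=G:=1+\sum_iU_i^{1/2}h_i$, this is at most
\begin{equation}\label{dom}
C\big(G|D^2\zeta|+G^{3/2}|\nabla\zeta|+G^2|\zeta|\big).
\end{equation}

Call $U$ \emph{admissible} if $c$ has values in $\Sigma$, $w\in(\Hn)^N$ and $G\in L^2(\Omega)$. By
\eqref{equiv}, adding $\ve\in(0,1)$ to each $U_i$ increases $G$ at most by a fixed factor. So, for
admissible $U$, dominated convergence gives
\begin{equation}\label{shift}
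\ff(U+\ve;\zeta)\to\ff(U;\zeta)\qquad\text{as }\ve\to0 .
\end{equation}

Now let $(c,v)$ be a weak solution and $U_i=c_i^{\gamma/2}$. By \eqref{quarter},
$G\in L^2(\Omega\times(0,T))$, so $U(t)$ is admissible for a.e.\ $t$. Test the equation for $c_i$ with
$\frac\gamma2\kappa_i(c_i+\delta)^{\gamma/2-1}\zeta_i$ and use \eqref{flux}. This produces the form
$\ff$ with $\xi_i$ replaced by $c_i\nabla((c_i+\delta)^{\gamma/2-1}\zeta_i)$. These fields satisfy
\eqref{basic} uniformly in $\delta$, and they converge a.e.\ to $\xi_i$ together with their
gradients. By \eqref{dom} we may let $\delta\to0$, and we obtain
\begin{equation}\label{Ueq}
\frac{\mathrm d}{\mathrm dt}\sum_i\kappa_i\io U_i\zeta_i+\ff(U;\zeta)
+\sum_i\kappa_i\io(v\cdot\nabla U_i)\zeta_i=0\qquad\forall\,\zeta\in(\Hn)^N .
\end{equation}

We shall take for $\zeta$ the difference of two solutions, or of a solution and a fixed admissible
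function. Such a $\zeta$ is bounded and lies in $C([0,T];L^2)\cap L^2(0,T;\Hn)$. By \eqref{GN},
$\nabla\zeta\in L^4(\Omega\times(0,T))$. The time mollifications of $\zeta$ converge in $L^2(H^2)$, in
$L^4(W^{1,4})$, and boundedly a.e. In view of \eqref{dom}, the usual chain rule for
$\sum_i\kappa_i\|\zeta_i\|^2$ is therefore valid.

\subsection{Strong monotonicity}

\begin{proposition}\label{P:mono}
One can choose $\sigma$ and $\lambda_2>0$ so that the following holds. Let $U^0,U^1$ be admissible,
with stresses $\mathbb K^0,\mathbb K^1$, and put
\[
\zeta=U^1-U^0,\qquad g=1+\sum_i\big(U_i^0h_i^0+U_i^1h_i^1\big),\qquad
\cK=g|\zeta|+g^{1/2}|\nabla\zeta| .
\]
There is a number $\cR\ge\|D^2\zeta\|^2$ such that, for every $\eta>0$,
\begin{align}
\ff(U^1;\zeta)-\ff(U^0;\zeta)&\ge\lambda_2\cR-C\|\cK\|^2,\label{M1}\\
\|\mathbb K^1-\mathbb K^0\|^2&\le\eta\cR+C_\eta\|\cK\|^2,\label{M2}\\
|\ff(U^1;\zeta)|&\le C\|g\|\big(\cR+\|\cK\|^2\big)^{1/2}+C\big(\cR+\|\cK\|^2\big).\label{M3}
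\end{align}
\end{proposition}

\begin{proof}
For $\ve\in(0,1)$ and $r\in[0,1]$ consider the positive function $U=U^0+r\zeta+\ve$. Unless stated
otherwise, all quantities refer to this $U$ and to the fixed $\zeta$. We define
\[
\cR=\liminf_{\ve=1/k\to0}\int_0^1\|\cN\|^2\dd r .
\]
The expression $|D^2U_i|+|\nabla U_i|^2/U_i$ is convex in $U_i$ and decreases when a positive constant
is added. So \eqref{equiv} gives $U_ih_i\le Cg$, and \eqref{basic} holds with the present $g$. Also
$|D^2\zeta|\le Cg$. The lower-order terms will be measured by
\[
\cL=g|\zeta|+\sum_j\big(g^{1/2}\cP_j+U_j^{1/2}h_j|\zeta_j|\big).
\]
Young's inequality gives, pointwise and for every $\eta>0$,
\begin{equation}\label{negl}
\cL\le\eta\cN+C_\eta\cK .
\end{equation}
We write $\approx$ for equality up to $O\big(\io\cL(\cN+\cL)\big)$.

\smallskip
\emph{Step 1: linearization.} Let a dot denote $\gamma\,\partial_r$. Then
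\[
\dot S_i=\zeta_i/U_i,\qquad \dot c_i=2w_i^{2-\gamma}\zeta_i,\qquad
\dot m_i=\Delta\dot S_i+2p_i\cdot\nabla\dot S_i,\qquad \dot\xi_i=\sigma\zeta_i\nabla\zeta_i,
\]
and consequently
\begin{equation}\label{adot}
\dot\fa=\sum_{i,j}\kappa_i\kappa_j\io\Big(\dot m_j\dv(\beta_{ji}\xi_i)+m_j\dv(\dot\beta_{ji}\xi_i)
+\sigma m_j\dv(\beta_{ji}\zeta_i\nabla\zeta_i)\Big).
\end{equation}
Let $R_i$ and $\sT_i$ be as in Lemma \ref{L:hardy}, for the pair $S_i,\zeta_i$. From
$\nabla U_i=\gamma U_ip_i$ and $\Delta U_i=U_i(\gamma\Delta S_i+\gamma^2|p_i|^2)$ we get
\begin{equation}\label{Rid}
U_i\dot m_i=R_i+O(\sigma\cN),\qquad \dv\xi_i=U_i\big(R_i+O(\sigma\cN)\big).
\end{equation}
We also note that $w_j^{2-\gamma}\le CU_j^{1/2}$ and
\[
\nabla\dot c_j=2w_j^{2-\gamma}\nabla\zeta_j+O\big(U_j^{1/2}|p_j||\zeta_j|\big).
\]
Hence every smooth function $f(c)$ satisfies $|\dot f|\le C|\zeta|$ and $g^{1/2}|\nabla\dot f|\le C\cL$.

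\smallskip
\emph{Step 2: lower-order terms.} Recall that $\beta_{ji}=A_i\delta_{ij}+c_jB_{ij}$. By \eqref{basic},
\begin{align*}
|\dot m_j\nabla\beta_{ji}\cdot\xi_i|&\le C\cN g^{1/2}\cP_i,\\
|m_j\dot\beta_{ji}\dv\xi_i|&\le C\big(g|\zeta|+U_j^{1/2}h_j|\zeta_j|\big)\cN,\\
|m_j\nabla(\dot A_i\delta_{ij}+c_j\dot B_{ij})\cdot\xi_i|&\le C(\cL+g|\zeta|)\,g^{1/2}\cP_i,\\
\big|m_j\nabla(\dot c_jB_{ij})\cdot\xi_i-2\Delta S_j\,w_j^{2-\gamma}B_{ij}\nabla\zeta_j\cdot\xi_i\big|
&\le C\cN g^{1/2}\cP_i,\\
|m_j\nabla\beta_{ji}\cdot\zeta_i\nabla\zeta_i|&\le C(\cN+g|\zeta|)\,g^{1/2}|\nabla\zeta|,\\
|m_jc_jB_{ij}\dv(\zeta_i\nabla\zeta_i)|&\le Cg\big(|\nabla\zeta|^2+|\zeta|\cN\big).
\end{align*}
Each right-hand side is at most $C\cL(\cN+\cL)$. The term subtracted in the fourth line is
integrated by parts:
\[
\Big|\io\Delta S_j\,w_j^{2-\gamma}B_{ij}\nabla\zeta_j\cdot\xi_i\Big|
\le C\io U_j^{1/2}|p_j|\Big(\big(\cN+g^{1/2}|\nabla\zeta_j|\big)\cP_i+|\nabla\zeta_j|\cN\Big)\approx0 .
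\]
What remains of \eqref{adot} is
\begin{equation}\label{main}
\dot\fa\approx\sum_{i,j}\kappa_i\kappa_j\io\beta_{ji}\dot m_j\dv\xi_i
+\sigma\sum_i\kappa_i^2\io A_im_i\big(|\nabla\zeta_i|^2+\zeta_i\Delta\zeta_i\big).
\end{equation}
Since $|\nabla\dot S_i|\le C\cP_i/U_i$ and $\mathbb K=2\sum\kappa_ic_i\,p_i\otimes p_i$, the same bounds
give
\begin{equation}\label{bK}
|\dot\fb|\le C\|\cL\|^2,\qquad |\dot{\mathbb K}|\le C\cL .
\end{equation}

\smallskip
\emph{Step 3: the two squares.} We have
\[
\beta_{ji}U_i/U_j=A_i\delta_{ij}+B_{ij}w_i^\gamma w_j^{2-\gamma}=\cM_{ij}+O(\sigma).
\]
Write $\kappa R=(\kappa_iR_i)_i$. By \eqref{Rid}, the first integrand in \eqref{main} sums to
$\kappa R\cdot\cM\kappa R+O(\sigma|R|\cN+\sigma^2\cN^2)$. In the second we use
$m_i\zeta_i\Delta\zeta_i=(\Delta\zeta_i)^2-R_i\Delta\zeta_i$. By \eqref{reilly}, \eqref{GN} and an
integration by parts,
\[
\io A_i(\Delta\zeta_i)^2\approx\io A_i|D^2\zeta_i|^2,\qquad
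\io A_i\Delta S_i|\nabla\zeta_i|^2\approx-2\io A_i\,D^2\zeta_i\nabla\zeta_i\cdot p_i .
\]
Hence $\io A_i\big((\Delta\zeta_i)^2+m_i|\nabla\zeta_i|^2\big)\approx\io A_i|\sT_i|^2$, and
\begin{equation}\label{squares}
\dot\fa\approx\io\Big(\kappa R\cdot\cM\kappa R+\sigma\sum_i\kappa_i^2A_i|\sT_i|^2
+O(\sigma|R|\cN+\sigma^2\cN^2)\Big).
\end{equation}

\smallskip
\emph{Step 4: the kernel of $\cM$.} By \eqref{mob2} and compactness, there is $\lambda_3>0$ such that
\begin{equation}\label{coer}
\kappa R\cdot\cM\kappa R+(w\cdot R)^2\ge\lambda_3|R|^2 .
\end{equation}
Indeed, the left-hand side vanishes only if $\kappa R=\lambda w$ and $\lambda\sum w_i^2/\kappa_i=0$.

To estimate $w\cdot R$ we use the volume constraint. Let
\[
e_\ve=\sum_i\Delta\big((U_i^1+\ve)^{2/\gamma}-(U_i^0+\ve)^{2/\gamma}\big)
=\frac1\gamma\int_0^1\sum_i\Delta\dot c_i\dd r .
\]
Since $|e_\ve|\le Cg$ and both states take values in $\Sigma$, we have $e_\ve\to0$ in $L^2$. Moreover,
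\[
\Delta\dot c_i=2w_i^{2-\gamma}\Delta\zeta_i+O(\cL),\qquad
|w_i(r')^{2-\gamma}-w_i(r)|\le C(\sigma+|\zeta|^{1/2})\quad\text{for }r,r'\in[0,1].
\]
We also have $|w_im_i\zeta_i|\le C\cL$ and $|\zeta||\Delta\zeta|^2\le Cg|\zeta|\cN\le C\cL\cN$. Therefore
\begin{equation}\label{wR}
(w\cdot R)^2\le C\Big(\sigma^2\cN^2+\cL(\cN+\cL)+\int_0^1\cL(r')^2\dd r'+e_\ve^2\Big).
\end{equation}

\smallskip
\emph{Step 5: conclusion.} Insert \eqref{coer} and \eqref{wR} in \eqref{squares}, and absorb the
term $\sigma|R|\cN$ by Young's inequality. Lemma \ref{L:hardy} gives, for some $\lambda_4>0$
independent of $\sigma$,
\[
\frac{\lambda_3}2\|R\|^2+\sigma\sum_i\kappa_i^2\io A_i|\sT_i|^2\ge\lambda_4\sigma\|\cN\|^2-C\|\zeta\|^2 .
\]
Using \eqref{bK} and \eqref{negl}, we obtain for every $\eta>0$
\[
\int_0^1(\dot\fa+\dot\fb)\dd r\ge(\lambda_4\sigma-C\sigma^2-\eta)\int_0^1\|\cN\|^2\dd r
-C_\eta\|\cK\|^2-C\|e_\ve\|^2 .
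\]
The constant multiplying $\sigma^2$ comes only from \eqref{squares} and \eqref{wR}, so it depends
only on $\Omega$, $M$ and the $\kappa_i$. Fix $\sigma$ with $C\sigma\le\lambda_4/4$, and take
$\eta=\lambda_4\sigma/4$. The left-hand side equals $2\ff(U^1+\ve;\zeta)-2\ff(U^0+\ve;\zeta)$. Letting
$\ve\to0$ and using \eqref{shift}, we get \eqref{M1}. In particular $\cR<\infty$.

Estimate \eqref{M2} follows from \eqref{bK} and \eqref{negl}. Finally, \eqref{integrand} gives
$|\ff(U;\zeta)|\le C\io g(\cN+\cL)$, while \eqref{squares} and \eqref{bK} give
$|\dot\ff|\le C\io(\cN^2+\cL^2)$. Since $|\ff(U^1+\ve;\zeta)|\le\int_0^1(|\ff|+|\dot\ff|)\dd r$, this
proves \eqref{M3}.
\end{proof}

\subsection{Continuous dependence}
If $d=2$, then $q=4$, and \eqref{serrin} follows from \eqref{L4} and Ladyzhenskaya's inequality. In
both dimensions, \eqref{serrin} implies $\partial_tv\in L^2(0,T;\mathbf V')$.

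Take two solutions satisfying \eqref{serrin}. At a.e.\ time apply Proposition \ref{P:mono} with
$U^1=U$ and $U^0=\tilde U$. Put $z=v-\tilde v$ and
\[
Y=\sum_i\kappa_i\|\zeta_i\|^2+\|z\|^2,\qquad \cH=\cR+\|\cK\|^2+\|\zeta\|_{H^2}^2+\|\nabla z\|^2 .
\]
Subtract the equations \eqref{Ueq} and test with $\zeta$. Subtract the momentum equations and test
with $z$. The convective terms in \eqref{Ueq} contribute
$\sum_i\kappa_i\io(z\cdot\nabla\tilde U_i)\zeta_i=O(\|z\|\|\cK\|)$. Thus
\[
\frac12Y'+\lambda_2\cR+\nu\|\nabla z\|^2\le C\|\cK\|^2+\|z\|^2
+\|\mathbb K-\tilde{\mathbb K}\|\|\nabla z\|+\|\tilde v\|_{L^4}\|z\|_{L^4}\|\nabla z\| .
\]
By \eqref{GN} and Young's inequality, for every $\eta>0$,
\begin{gather*}
\|\cK\|^2\le C\big(\|g\|^2\|\zeta\|_{L^\infty}^2+\|g\|\|\zeta\|_{L^\infty}\|\zeta\|_{H^2}\big)
\le\eta\|\zeta\|_{H^2}^2+C_\eta\|g\|^q\|\zeta\|^2,\\
\|\tilde v\|_{L^4}\|z\|_{L^4}\|\nabla z\|\le\eta\|\nabla z\|^2+C_\eta\|\tilde v\|_{L^4}^q\|z\|^2 .
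\end{gather*}
Also $\|\zeta\|_{H^2}^2\le C(\cR+\|\zeta\|^2)$, and $\|g\|\le C(1+\|w\|_{H^2}+\|\tilde w\|_{H^2})$ by
Lemma \ref{L:ent}. Using \eqref{M2}, we arrive at
\begin{equation}\label{gron}
Y'+\lambda_5\cH\le C\big(1+\|w\|_{H^2}^q+\|\tilde w\|_{H^2}^q+\|\tilde v\|_{L^4}^q\big)Y
\end{equation}
for some $\lambda_5>0$. Gronwall's lemma proves part (a).

\subsection{Regularization}
Fix $t_1<T$ and $0<\tau\le T-t_1$. Denote by $Y_\tau(t)$ and $\cH_\tau(t)$ the above quantities for
the pair formed by the solution at times $t+\tau$ and $t$. Set
\[
\Theta(\tau)=\Big(\int_0^{t_1}t\,Y_\tau(t)\dd t\Big)^{1/2}.
\]
Integrate \eqref{gron}, once as it stands and once multiplied by $t^2$. Uniformly in $\tau$,
\begin{equation}\label{two}
\int_0^{t_1}\cH_\tau\dd t\le C,\qquad
\sup_{[0,t_1]}t^2Y_\tau+\int_0^{t_1}t^2\cH_\tau\dd t\le C\Theta(\tau)^2 .
\end{equation}

Now fix $t$ with $U(t)$ admissible and $v(t)\in\mathbf V$, and apply the chain rule to
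$s\mapsto Y_s(t)$. By \eqref{Ueq} and \eqref{M3},
\[
Y_\tau(t)\le C\int_0^\tau\big(\Gamma_s(t)\cH_s(t)^{1/2}+\cH_s(t)\big)\dd s,
\]
where
$\Gamma_s(t)=1+\|w(t)\|_{H^2}+\|w(t+s)\|_{H^2}+\|v(t+s)\|+\|\partial_tv(t+s)\|_{\mathbf V'}$.
This function is bounded in $L^2(0,t_1)$, uniformly in $s$. Multiply by $t$ and integrate. The
Cauchy--Schwarz inequality and \eqref{two} give
\[
\Theta(\tau)^2\le C\int_0^\tau\Big(\int_0^{t_1}t^2\cH_s\dd t\Big)^{1/2}\dd s
\le C\int_0^\tau\Theta(s)\dd s .
\]
Hence $\sup_{[0,\tau]}\Theta\le C\tau$. By \eqref{two}, the difference quotients of $U$ and $v$ are
bounded in the spaces stated in (b).

If $d=2$, the norms of $w$, $v$ and $\partial_tv$ used above are bounded on every interval
$(t,t+3)$ in terms of $\cE(0)$ alone. So $(U,v)$ is bounded in $H^1(t+1,t+2;H^2\times H^1)$,
uniformly in $t\ge0$. This proves the last assertion and completes the proof of Theorem \ref{T2}.

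\section{Convergence to equilibrium: proof of Theorem \ref{T3}}

Let $\mathcal T$ be the set of times $s$ at which $\cD(s)<\infty$, $w(s)\in(\Hn)^N$, \eqref{flux}
holds, and the energy inequality holds from $s$. It has full measure. On $\mathcal T$ the energy
decreases to a limit $\cE_\infty$.

\subsection{Times of small dissipation}

\begin{lemma}\label{L:good}
Let $t_k\in\mathcal T$, $t_k\to\infty$ and $\cD(t_k)\to0$. Along a subsequence, $c(t_k)$ converges in
$H^2$ to an equilibrium $c^*$ with $E(c^*)=\cE_\infty$. For large $k$,
\begin{equation}\label{gradmu}
\|\nabla(\mu_i-\mu_l)(t_k)\|\le C\|Z(t_k)\|\qquad\text{for all }i,l .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{L4}, a subsequence of $w(t_k)$ converges to some $w^*$, weakly in $\Hn$ and strongly in
$C(\overline\Omega)\cap W^{1,4}$. The limit satisfies \eqref{MS} with zero right-hand side. No
$w_i^*$ is identically zero, by conservation of mass.

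Suppose that $w_i^*$ vanishes somewhere. Choose $x_0$ on the relative boundary of $\{w_i^*>0\}$ in
$\overline\Omega$. Choose $l$ and a connected neighbourhood $\mathcal O$ of $x_0$ in $\overline\Omega$
on which $w_l^*$ is bounded away from zero. Let $\mathcal O'$ be a connected component of
$\mathcal O\cap\{w_i^*>0\}$. For $Y\in C_c^\infty(\mathcal O'\cap\Omega)$, use \eqref{MS} with
\begin{equation}\label{choice}
X_i=Y/c_i,\qquad X_l=-Y/c_l,\qquad X_j=0\ \text{ for }j\ne i,l .
\end{equation}
This shows that $\mu_i^*-\mu_l^*$ is constant on $\mathcal O'$. Since $\mu_l^*\in L^2(\mathcal O)$ and
$\ln c_i^*\le0$, we get $\Delta w_i^*\le Vw_i^*$ on $\mathcal O'$, with $V\in L^2(\mathcal O)$.

Let $z=w_i^*\mathbf 1_{\mathcal O'}$. Take a smooth $\psi$ that vanishes near $0$ and equals $1$ on
$[1,\infty)$. By Lemma \ref{L:ent}, the functions $\psi(w_i^*/\delta)z$ are bounded in
$H^2(\mathcal O)$, and they satisfy the Neumann condition. So their limit $z$ has the same
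properties, and $\Delta z\le Vz$. But $z(x_0)=0$ and $z\not\equiv0$, which contradicts
Lemma \ref{L:harnack}. Thus $c^*$ is strictly positive.

For large $k$ the functions $c_i(t_k)$ are therefore uniformly positive. The choice
\eqref{choice}, now with any $Y\in C_c^\infty(\Omega)$, gives \eqref{gradmu} and shows that $c^*$ is
an equilibrium. The differences $\mu_i-\mu_l$ are bounded in $L^2$, so they converge strongly in
$L^2$ by \eqref{gradmu}. Now $\mu_i$ equals $-\kappa_i\Delta c_i/(2c_i)$ plus terms that converge
strongly in $L^2$, and $\sum_i\Delta c_i=0$. Solving this linear system for $\Delta c$, we see that
$\Delta c(t_k)$ converges in $L^2$. Hence $c(t_k)\to c^*$ in $H^2$. Finally $v(t_k)\to0$, so
$E(c^*)=\cE_\infty$.
\end{proof}

\subsection{The \L ojasiewicz--Simon inequality}
Let $\mathcal W$ be the space of $f\in(L^2)^N$ with $\sum_if_i=0$ and $\overline{f_i}=0$. Let $\Pi$ be
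the orthogonal projection onto $\mathcal W$, and $\mathcal V=\mathcal W\cap(\Hn)^N$. We use the
following abstract result \cite{Ch,FM}. Suppose that the $\mathcal W$-gradient of $E$ is real
analytic from a neighbourhood of a critical point $c^*$ in $c^*+\mathcal V$ into $\mathcal W$, and
that its derivative at $c^*$ is Fredholm of index zero. Then there are $\vartheta\in(0,\frac12]$ and
$C$ such that, for $c$ near $c^*$ in $c^*+\mathcal V$,
\begin{equation}\label{LS}
|E(c)-E(c^*)|^{1-\vartheta}\le C\|\Pi\mu(c)\| .
\end{equation}

The hypotheses hold at every equilibrium. The gradient $\Pi\mu$ is analytic because $c^*$ is
strictly positive and $H^2$ is a Banach algebra. Its derivative is a compact perturbation of
$f\mapsto-\Pi\big(\kappa_i\Delta f_i/(2c_i^*)\big)_i$. This last map is the isomorphism
$-\Delta:\mathcal V\to\mathcal W$ followed by a positive definite operator on $\mathcal W$.

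\subsection{Conclusion}
We claim that there are $\vartheta\in(0,1)$, $C$ and $t_0$ such that
\begin{equation}\label{claim}
(\cE(t)-\cE_\infty)^{1-\vartheta}\le C\cD(t)^{1/2}\qquad\text{for all }t\in\mathcal T,\ t\ge t_0 .
\end{equation}
If not, there are $t_k\in\mathcal T$ with $t_k\ge k$ and
$k\,\cD(t_k)^{1/2}<(\cE(t_k)-\cE_\infty)^{1-1/k}$. Then $\cD(t_k)\to0$, and Lemma \ref{L:good} applies.
Combine \eqref{LS}, \eqref{gradmu}, Poincar\'e's inequality and
$\|v\|^{2(1-\vartheta)}\le C\|\nabla v\|$. This yields the inequality in \eqref{claim} along a
subsequence of $t_k$, with fixed $\vartheta$ and $C$. Since $\cE(t_k)\to\cE_\infty$, this is a
contradiction for large $k$.

Let $I(t)=\int_t^\infty\cD$. By the energy inequality and \eqref{claim},
$I^{1-\vartheta}\le C\cD^{1/2}$ a.e.\ on $(t_0,\infty)$. So $\cD^{1/2}\le-C(I^\vartheta)'$ as long as
$I>0$, and $\cD^{1/2}$ is integrable at infinity. As $\|\partial_tc\|_{(H^1)'}\le C\cD^{1/2}$, the
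function $c(t)$ converges in $(H^1)'$. By Lemma \ref{L:good}, its limit is an equilibrium $c^*$ with
$E(c^*)=\cE_\infty$.

The energy bound then gives $c(t)\to c^*$ in $L^2$ and $w(t)\rightharpoonup w^*$ in $H^1$. Since
$\limsup_{t\to\infty}\cE(t)\le E(c^*)$, the convergence of $w(t)$ is strong in $H^1$, and $v(t)\to0$ in
$L^2$.

If $d=2$, then $U(t)$ is bounded in $H^2$ for $t\ge1$ by Theorem \ref{T2}. Hence $c(t)\to c^*$
uniformly, and the separation property follows from the positivity of $c^*$. This completes the
proof of Theorem \ref{T3}.

\end{document}
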